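\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\G}{\mathsf G}

\title{A Phase Transition in the Return Probability of the Switch--Walk--Switch Lamplighter Walk on a Free Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

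\begin{document}
\maketitle

\begin{abstract}
We find the sharp logarithmic asymptotics of the return probability of the switch--walk--switch lamplighter walk over $\Z^d*\Z$, $d\ge5$, for every value of the weight $\alpha$ given to the first factor. For $d=5$,
\[
-\log\frac{p_{2n}(e,e)}{\rho^{2n}}\sim c(\alpha)\times
\begin{cases}
n/\log^2n,&\alpha<\alpha_c,\\
n/\log^3n,&\alpha=\alpha_c,\\
n^{\gamma(\alpha)},&\alpha>\alpha_c.
\end{cases}
\]
The exponent $\gamma(\alpha)$ is explicit and takes every value in $(15/17,1)$. The first line holds, with an explicit constant, for all spectrally non-degenerate adapted walks on free products of finitely generated groups. This contains the theorem of An and Pan on regular trees.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be an infinite group, and let $\mu$ be a symmetric probability measure whose support is finite and generates $\Gamma$. The switch--walk--switch walk on $\Z_2\wr\Gamma$ moves a lamplighter according to $\mu$ and randomizes the lamps at both ends of each step. With $\rho$ the spectral radius of $\mu$, we write its return probability as
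\[
p_{2n}(e,e)=\rho^{2n}\exp(-I_n).
\]
An and Pan~\cite{AP} proved that $I_n\sim\pi^2\log^2(m-1)\,n/\log^2n$ for simple random walk on the $m$-regular tree. Over an amenable group, the order of $I_n$ does not depend on $\mu$~\cite{PSC00}, and it is at least $n/\log^2n$ if the growth is exponential~\cite{CSC,PSC02}. It is natural to expect the same of nonamenable groups.

Our main result shows that both statements fail, and describes what happens instead. Fix $d\ge5$, and let $\G$ be the Green function of simple random walk on $\Z^d$. For $d/(d-2)<q\le2$, put
\[
\theta(q)=\Bigl(1+2\sum_{x\ne0}\frac{\G(x)^q}{\G(0)^q}\Bigr)^{-1/q},
\qquad
\alpha(q)=\frac{\G(0)(1-\theta(q)^2)}{2\theta(q)+\G(0)(1-\theta(q)^2)}.
\]
As $q$ increases, $\alpha(q)$ decreases continuously from $1$ to $\alpha_c:=\alpha(2)$.

\begin{theorem}\label{thm:main}
Let $\Gamma=\Z^d*\Z$ with $d\ge5$, and let $0<\alpha<1$. Let $\mu$ take a simple random walk step in $\Z^d$ with probability $\alpha$, and in $\Z$ otherwise. There is $c=c(d,\alpha)\in(0,\infty)$ such that the following holds as $n\to\infty$.
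\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha<\alpha_c$, then $I_n\sim cn/\log^2n$.
\item If $\alpha=\alpha_c$, then
\begin{equation}\label{eq:critical}
I_n\sim
\begin{cases}
cn/\log^3n,&d=5,\\
cn/(\log^2n\,\log\log n),&d=6,\\
cn/\log^2n,&d\ge7.
\end{cases}
\end{equation}
\item If $\alpha=\alpha(q)>\alpha_c$, then $I_n\sim cn^\gamma$, where
\begin{equation}\label{eq:gamma}
\gamma=\frac D{D+2},\qquad D=d+\frac{2q}{2-q}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus, with the group and the support of the walk fixed, $\gamma$ takes every value between $d(d-2)/(d^2-8)$ and $1$. It never equals the Donsker--Varadhan exponent $d/(d+2)$.

Most of the proof applies to general free products. Let $\Gamma=\Gamma_1*\dots*\Gamma_m$, where $m\ge2$, the factors are nontrivial, and $\Gamma\ne\Z_2*\Z_2$. Call $\mu$ \emph{adapted} if it is supported on the union of the factors. An adapted walk is \emph{non-degenerate}, \emph{critical} or \emph{convergent}; Section~\ref{sec:regimes} recalls this classical trichotomy. In the last two cases the walk is spectrally degenerate along some factors $\Gamma_i$, $i\in\cD$. We then let $d\le\infty$ be the least growth degree of these factors.

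\begin{theorem}\label{thm:free}
Let $\mu$ be an adapted measure on a free product as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu$ is non-degenerate, then, with $K$, $t_*$ and $H$ as in Section~\ref{sec:regimes},
\[
I_n\sim\frac{4\pi^2H^2}{\rho K''(t_*)}\,\frac n{\log^2n}.
\]
\item If $\mu$ is critical, the factors are amenable and $d<\infty$, then $d\ge5$ and \eqref{eq:critical} holds.
\item If $\mu$ is convergent and the factors are amenable, then
\[
I_n\asymp\min_{i\in\cD}\ \inf_{0<\eps<1}\bigl\{\eps^{-q/(2-q)}V_i(\eps)+n\eps\bigr\}.
\]
Here $q\in(1,2)$ solves \eqref{eq:q}, and $V_i$ is the function $V$ of \eqref{eq:profile} for the factor $\Gamma_i$. If $d<\infty$, this reads $I_n\asymp n^\gamma$, with $\gamma$ as in \eqref{eq:gamma}.
\end{enumerate}
\end{theorem}

In the generality of (iii) we obtain only the order of $I_n$. We do not treat non-adapted measures on free products.

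We begin by reducing the problem to a deterministic one. Let $P$ be the transition operator of $\mu$, and let $P_A=\one_AP\one_A$. With $A$ ranging over nonempty finite sets, define
\begin{equation}\label{eq:profile}
\Lambda(v)=\min_{|A|\le v}\bigl(\rho-\|P_A\|\bigr),
\qquad
V(\eps)=\min\{|A|:\|P_A\|\ge\rho-\eps\}.
\end{equation}

\begin{theorem}\label{thm:transfer}
For every infinite group $\Gamma$ and every symmetric $\mu$ with finite generating support,
\[
I_n\asymp\inf_{v\ge1}\{v+n\Lambda(v)\}=\inf_{\eps>0}\{V(\eps)+n\eps\}.
\]
If $u\mapsto\Lambda(e^u)$ is regularly varying with negative index, then $I_n\sim2n\Lambda(n)/\rho$.
\end{theorem}

For the lower bound on $p_{2n}(e,e)$, we build traps from products of Green functions of the factors. In the first two regimes, the spectral parameter changes slowly with the word length. It has to pass through a bottleneck, and the passage time determines $\log V(\eps)$. In the convergent regime, the trap is a F\o lner set in one factor, with a branch of size $\eps^{-q/(2-q)}$ attached to each of its points. These branches account for the difference between $D$ and $d$.

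For the upper bound, we split the quadratic form of $\rho-P$ into one term for each coset of a factor. The splitting has a free parameter at each vertex. Choosing it as a function of the logarithm of the test function gives an asymptotically sharp Faber--Krahn inequality in the first two regimes. In the convergent regime we use a weighted shift which contracts $\ell^2$ but is an isometry of $\ell^q$. To get the constant in Theorem~\ref{thm:main}(iii), we integrate out the branches, which leaves an Anderson model on $\Z^d$.

The problem over $\Z^d$ was solved by Donsker and Varadhan~\cite{DV}. For other amenable bases, see Pittet--Saloff-Coste~\cite{PSC02} and Erschler~\cite{Er}; the first half of Theorem~\ref{thm:transfer} is an elementary estimate of a kind familiar in that setting. Before \cite{AP}, related trapping problems were studied on hyperbolic space by Sznitman~\cite{Sz}, and on trees by Bapst--Semerjian~\cite{BS} and Hoecker-Escuti--Schumacher~\cite{HS}. Spectral degeneracy of the base walk was discovered by Cartwright~\cite{Ca}. Its effect on local limit theorems is studied in \cite{W,CG}, and at the critical weight by Dussaule--Peign\'e--Tapie~\cite{DPT}. Those works find finitely many types of asymptotics on each free product of lattices. In Section~\ref{sec:constant} we use the witness-set argument of \cite{AP} and a theorem of Biskup and K\"onig~\cite{BK}.

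\subsection*{Statement of AI use}
This paper, including its proofs, was written by an AI system. It has not been checked by a human referee.

\section{Setup and notation}

We write $o$ for the identity of $\Gamma$. Distances and balls $B(x,r)$ refer to the generating set $\supp\mu$, and $b=1+|\supp\mu|$. Constants $c,C>0$ may change from line to line.

\subsection{The range and the killed transition operator}

Let $(X_n)$ be the $\mu$-walk from $o$, and let $R_n=\{X_0,\dots,X_n\}$. Let $\omega$ be the set of open sites in Bernoulli percolation on $\Gamma$ with parameter $1/2$. Given the path, the lamps on $R_n$ are independent and uniform. Hence, as in \cite{LNW},
\begin{equation}\label{eq:range}
p_n(e,e)=\E\bigl[2^{-|R_n|};X_n=o\bigr]=\E\,P_\omega^n(o,o),\qquad n\ge1.
\end{equation}
Put $\cE(f)=\langle(\rho-P)f,f\rangle$. By the Perron--Frobenius theorem, $\Lambda(v)$ is the minimum of $\cE(f)/\|f\|^2$ over nonzero $f\ge0$ with $|\supp f|\le v$. It is positive and tends to $0$.

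At most $b^{2rv}$ sets contain $o$, have at most $v$ points, and are connected by steps of length at most $r$. To see this, walk around a spanning tree.

\subsection{Green functions of the factors}

Except in Lemma~\ref{lem:trap} and the proof of Theorem~\ref{thm:transfer}, $\mu=\sum_i\mu_i$ is adapted, with $\mu_i$ supported on $\Gamma_i$. We do not normalize the $\mu_i$. Let $P_i$ be convolution by $\mu_i$ on $\ell^2(\Gamma_i)$, and let $\rho_i=\|P_i\|$.

For $z>\rho_i$, put $g_i(z)=(z-P_i)^{-1}(o,o)$. The function $1/g_i$ increases from some $t_i\ge0$ to $\infty$. Let $z_i(t)$ be its inverse, with $z_i(t_i)=\rho_i$. For $t>t_i$, define
\[
F_i^t=t\,(z_i(t)-P_i)^{-1}\delta_o,
\qquad
\Sigma_i(t)=z_i(t)-t,
\qquad
W_i(t,s)=\sum_{x\ne o}F_i^t(x)^s,
\]
and abbreviate $W_i(t)=W_i(t,2)$. Then
\begin{equation}\label{eq:F}
F_i^t(o)=1,\qquad P_iF_i^t(o)=\Sigma_i(t),\qquad P_iF_i^t=z_i(t)F_i^t\ \text{ off }o.
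\end{equation}
The number $F_i^t(x)$ is the first-passage generating function at $1/z_i(t)$, so it decreases in $t$. Counting the trivial loop and the loops through $x$ gives $g_i\ge1/z+F_i^t(x)^2g_i$. Thus
\begin{equation}\label{eq:kappa}
F_i^t(x)^2\le1-t/z_i(t)<1,\qquad x\ne o.
\end{equation}
If $t_i>0$, then \eqref{eq:F} and \eqref{eq:kappa} extend to $t=t_i$ by monotone convergence.

By Riesz--Thorin, $\|P_i\|_{s\to s}\le\rho_i^{2-2/s}$ for $1\le s\le2$. Hence, for each $t>t_i$, $W_i(t,s)$ is finite for $s$ near $2$. Differentiating $1/g_i$ gives
\begin{equation}\label{eq:derivatives}
z_i'=\frac1{1+W_i},\qquad z_i''=\frac{g_i^3\,(g_ig_i''-2g_i'^2)}{|g_i'|^3}>0.
\end{equation}
The inequality is Cauchy--Schwarz for the spectral measure of $P_i$.

\subsection{The three regimes}\label{sec:regimes}

Let $t_0=\max_it_i$ and $\cD=\{i:t_i=t_0\}$. For $t\ge t_0$, define
\[
K(t)=t+\sum_j\Sigma_j(t)=z_i(t)+\sum_{j\ne i}\Sigma_j(t).
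\]
This function is strictly convex, and
\[
K'=1-\sum_i\frac{W_i}{1+W_i}.
\]
Let $t_*$ be its minimizer on $[t_0,\infty)$. By \cite[Theorems 9.19 and 9.22]{W}, where $K(t)$ appears as $t\,\Phi(1/t)$,
\[
\rho=K(t_*).
\]
The walk is \emph{non-degenerate}, \emph{critical} or \emph{convergent} according as $K'(t_0+)$ is negative, zero or positive. In the first case $t_*>t_0$, and otherwise $t_*=t_0$. We put
\[
F_i=F_i^{t_*},\qquad a_i=\frac1{1+W_i(t_*)},\qquad h_i=\sum_{x}F_i(x)^2\log F_i(x)^{-2},\qquad H=\sum_ia_i^2h_i,
\]
and $k(y)=K(t_*+y)-\rho$.

Suppose that $\Gamma_i$ is amenable, so that $\rho_i=\mu_i(\Gamma_i)$ by Kesten's theorem. Let $d_i$ be its growth degree, with $d_i=\infty$ if it is not virtually nilpotent. We use the following facts about the walk driven by $\mu_i/\rho_i$.
\begin{itemize}
\item If $d_i<\infty$, its lazy version has return probability $\sim cn^{-d_i/2}$ \cite[Corollary 1.17]{Al}, and $V_i(\eps)\asymp\eps^{-d_i/2}$ \cite{CSC}. If also $d_i\ge3$, its Green function is $\asymp(1+|x|)^{2-d_i}$ \cite{HSC}.
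\item If $d_i=\infty$, the return probability decays, and $V_i$ grows, faster than any power \cite{VSC,CSC}.
\end{itemize}
In particular, when $d_i\ge3$, the Green function is in $\ell^s$ exactly when $s>d_i/(d_i-2)$. This ratio is read as $1$ if $d_i=\infty$. We set $d=\min_{i\in\cD}d_i$.

\begin{lemma}\label{lem:regimes}
Suppose that the factors are amenable and that $\mu$ is critical or convergent. Then $t_0>0$, $d\ge5$, and all $W_i(t_0,s)$ are finite for $s>q_0:=d/(d-2)$. In the critical case, there is $k_0>0$ such that, as $y\downarrow0$,
\[
k(y)\sim k_0y^{3/2}\ \ (d=5),\qquad
k(y)\sim k_0y^2\log\frac1y\ \ (d=6),\qquad
k(y)\sim k_0y^2\ \ (d\ge7).
\]
In the convergent case, there is a unique $q\in(q_0,2)$ with
\begin{equation}\label{eq:q}
\sum_i\frac{W_i(t_0,q)}{1+W_i(t_0,q)}=1.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_iW_i/(1+W_i)\le1$ at $t_0+$, so every $W_i(t_0+)$ is finite. If $t_0=0$, all factors are recurrent and $W_i(0+)=|\Gamma_i|-1$. This forces $\Gamma=\Z_2*\Z_2$, which is excluded. So, for $i\in\cD$, $F_i$ is a multiple of the Green function of a transient walk. Since $F_i\in\ell^2$, we get $d_i\ge5$. For $i\notin\cD$, we have $z_i(t_0)>\|P_i\|_{1\to1}$, and so $F_i\in\ell^1$. This proves the first assertion.

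For $i\in\cD$, both $g_i$ and $g_i'$ have finite limits at $\rho_i$. If $r_n$ is the lazy return probability, then
\[
g_i(z)=\sum_{n\ge0}r_n(2\rho_i)^n(z+\rho_i)^{-n-1}.
\]
Hence $g_i''(\rho_i+y)$ is asymptotic to a positive multiple of $y^{-1/2}$, $\log(1/y)$ or $1$, according as $d_i=5$, $d_i=6$ or $d_i\ge7$. By \eqref{eq:derivatives}, the same is true of $z_i''(t_0+y)$. The other $z_i$ are analytic at $t_0$. In the critical case, integrating $K''=\sum_iz_i''$ twice gives the asymptotics of $k$.

The sum in \eqref{eq:q} is continuous and strictly decreasing in $q$. It exceeds $1$ near $q_0$, where one term tends to $1$. In the convergent case it is less than $1$ at $q=2$.
\end{proof}

We refer to cases (i) and (ii) of Theorem~\ref{thm:free} as the \emph{logarithmic cases}. Let $\mathbb I=\R$ in case (i) and $\mathbb I=(0,\infty)$ in case (ii). Let $\vartheta=3/2$ in case (ii) with $d=5$, and $\vartheta=2$ otherwise. Define $y_\eps>0$, $\ell_\eps$ and $J$ by
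\[
k(y_\eps)=\eps,\qquad \ell_\eps=\frac{y_\eps}\eps,\qquad J=\int_{\mathbb I}\frac{ds}{1+|s|^\vartheta}.
\]
As $\eps\downarrow0$, $\ell_\eps$ is regularly varying with index $1/\vartheta-1<0$, and $k(sy_\eps)/\eps\to|s|^\vartheta$ locally uniformly on $\mathbb I$. By dominated convergence, for each $\delta>0$,
\begin{equation}\label{eq:bottleneck}
\int_{t\ge t_0,\ |t-t_*|\le\delta}\frac{dt}{K(t)-\rho+\eps}\sim J\ell_\eps.
\end{equation}

\subsection{Decomposition along cosets}

Write $x\ne o$ as a reduced word $x_1\cdots x_l$, with consecutive letters in different factors. Its \emph{length} is $l$, its \emph{parent} is $\bar x=x_1\cdots x_{l-1}$, and its \emph{type} is the index $i$ with $x_l\in\Gamma_i$.

A \emph{coset} always means a left coset $Z$ of some factor $\Gamma_i$. Its shortest element $r=r_Z$ is its \emph{root}. For a function $f$ on $\Gamma$, put $f_Z(x)=f(rx)$, $x\in\Gamma_i$. Every vertex lies in $m$ cosets. It is the root of $m-1$ of them, except that $o$ is the root of all $m$.

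Let $t>t_0$, or let $t=t_*$ under the hypotheses of Lemma~\ref{lem:regimes}. For $\phi\in\ell^2(\Gamma_i)$, define
\[
Q_i^t(\phi)=\langle(z_i(t)-P_i)\phi,\phi\rangle-t\phi(o)^2.
\]
Put $v=\phi-\phi(o)F_i^t$, which vanishes at $o$. By \eqref{eq:F} and Cauchy--Schwarz,
\begin{equation}\label{eq:Q}
Q_i^t(\phi)=\langle(z_i(t)-P_i)v,v\rangle\ge\max\bigl\{(z_i(t)-\rho_i)\|v\|^2,\ t\|v\|_\infty^2\bigr\}.
\end{equation}

\begin{lemma}\label{lem:decomposition}
For $f\in\ell^2(\Gamma)$ and any bounded assignment $x\mapsto\tau(x)$ of such parameters,
\begin{multline*}
\sum_xK(\tau(x))f(x)^2-\langle Pf,f\rangle\\
=\tau(o)f(o)^2+\sum_Z\Bigl[Q_i^{\tau(r)}(f_Z)+\sum_{x\in Z}\bigl(z_i(\tau(x))-z_i(\tau(r))\bigr)f(x)^2\Bigr].
\end{multline*}
In particular, with $Q_Z(f)=Q_i^{t_*}(f_Z)$,
\begin{equation}\label{eq:energy}
\cE(f)=t_*f(o)^2+\sum_ZQ_Z(f).
\end{equation}
\end{lemma}

\begin{proof}
The bracket equals $\sum_{x\in Z}z_i(\tau(x))f(x)^2-\langle P_if_Z,f_Z\rangle-\tau(r)f(r)^2$. Sum over $Z$, and use $K(t)=\sum_iz_i(t)-(m-1)t$.
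\end{proof}

In the convergent case with amenable factors, we also use the weighted shift
\[
Sf(o)=0,\qquad Sf(x)=F_i(x_l)f(\bar x)\quad\text{for }x=x_1\cdots x_l\text{ of type }i.
\]
Put $\pi_o=1$, and $\pi_x=(1+W_i(t_0,q))^{-1}$ for $x$ of type $i$. By \eqref{eq:q}, for every vertex $y$,
\begin{equation}\label{eq:flow}
\sum_{x:\,\bar x=y}\pi_xF_i(x_l)^q=\pi_y.
\end{equation}
Let $\kappa<1$ be the supremum of $F_i(x)$ over all $i$ and $x\ne o$. For $f\ge0$, \eqref{eq:flow} gives
\begin{equation}\label{eq:shift}
\sum_x\pi_x(Sf)(x)^s\quad
\begin{cases}
\ge\kappa^{s-q}\sum_x\pi_xf(x)^s,&s\le q,\\
\le\kappa^{s-q}\sum_x\pi_xf(x)^s,&s\ge q.
\end{cases}
\end{equation}
Thus $S$ is an isometry of $\ell^q(\pi)$, and $\sum_{j\ge0}S^j$ is bounded on $\ell^2$.

\section{The lower bound}

\begin{lemma}\label{lem:trap}
For every $(\Gamma,\mu)$ and all $v,n\ge1$,
\[
I_n\le2v-2n\log\bigl(1-\Lambda(v)/\rho\bigr).
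\]
\end{lemma}

\begin{proof}
Since $\tr P_A^{2n}\ge\|P_A\|^{2n}$, some $x\in A$ has $P_A^{2n}(x,x)\ge\|P_A\|^{2n}/|A|$. Translating $x$ to $o$ in \eqref{eq:range} gives $p_{2n}(e,e)\ge2^{-|A|}|A|^{-1}\|P_A\|^{2n}$.
\end{proof}

All our traps come from one construction. Label the factors so that $1\in\cD$. Let $\cT$ consist of $o$ and the reduced words whose first letter is not in $\Gamma_1$. The sets $x\cT$, $x\in\Gamma_1$, partition $\Gamma$.

Take a finite set $B\subset\Gamma_1$, and let $\psi\ge0$ be a unit top eigenvector of $(P_1)_B$. Take a depth $r$ and parameters $t_{l,i}$ for $1\le l\le r$. For $x\in\Gamma_1$ and $y_1\cdots y_l\in\cT$, with $y_j\in\Gamma_{i_j}$ and $0\le l\le r$, put
\begin{equation}\label{eq:test}
f(xy_1\cdots y_l)=\psi(x)\prod_{j=1}^lF_{i_j}^{t_{j,i_j}}(y_j).
\end{equation}
Set $f=0$ elsewhere. By \eqref{eq:F}, at such a point we have $Pf\ge\lambda f$, where
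\begin{equation}\label{eq:multiplier}
\lambda=
\begin{cases}
\|(P_1)_B\|+\sum_{j\ne1}\Sigma_j(t_{1,j}),&l=0,\\[2pt]
z_i(t_{l,i})+\sum_{j\ne i}\Sigma_j(t_{l+1,j}),&0<l<r,\ i=i_l,\\[2pt]
z_i(t_{r,i}),&l=r,\ i=i_r.
\end{cases}
\end{equation}
Equality holds for $0<l<r$.

\begin{proposition}\label{prop:logtrap}
In the logarithmic cases, for every $U>HJ$,
\[
\Lambda(e^{U\ell_\eps})\le(1+o(1))\,\eps\qquad(\eps\downarrow0).
\]
\end{proposition}

\begin{proof}
Since $K'(t_*)=0$, we have $\sum_i(1-a_i)=1$. Put $\beta=\sum_ia_i(1-a_i)$. We choose small constants $\eta$, $\delta$ and $\delta'<\delta$, in this order, and then let $\eps\downarrow0$. Define
\[
\Delta(t)=\min\Bigl\{\delta',\frac{K(t)-\rho+\eps}{(1+\eta)\beta}\Bigr\},\qquad
\tau_1=t_0,\qquad\Delta_l=\Delta(\tau_l),\qquad\tau_{l+1}=\tau_l+\Delta_l.
\]
Let $r$ be the first index with $\tau_r\ge1$; note that $t_*<\rho\le1$. In \eqref{eq:test}, take
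\[
t_{l,i}=\tau_l+a_i\Delta_l.
\]

We first show that $\lambda\ge\rho-\eps$ in every case of \eqref{eq:multiplier}. For $l=r$, this follows from $z_i(t)\ge t$. Suppose that $0<l<r$ and $|\tau_l-t_*|\le\delta$. Write $o_\delta(1)$ for quantities that tend to $0$ with $\delta$, uniformly in the other parameters. Since $K'(t_*)=0$, we have $\Delta_{l+1}=(1+o_\delta(1))\Delta_l$. Since $z_i'(t_*)=a_i$ and $\Sigma_j'(t_*)=a_j-1$,
\begin{align*}
\lambda&=K(\tau_l)+\Delta_l\Bigl[a_i^2-\sum_{j\ne i}(1-a_j)(1+a_j)+o_\delta(1)\Bigr]\\
&=K(\tau_l)-(\beta+o_\delta(1))\Delta_l\ \ge\ \rho-\eps.
\end{align*}
If $|\tau_l-t_*|>\delta$, we use that $z_i$ is increasing and that each $\Sigma_j$ is $1$-Lipschitz. This gives $\lambda\ge K(\tau_l)-2m\delta'\ge\rho$ for small $\delta'$.

Now consider $l=0$. In the non-degenerate case, fix $B$ with $\|(P_1)_B\|\ge\rho_1-\delta'$. Then $\lambda\ge K(t_0)-m\delta'\ge\rho$. In the critical case, convexity gives
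\[
\sum_{j\ne1}\Sigma_j(t_{1,j})\ge\sum_{j\ne1}\Sigma_j(t_0)-\beta\Delta_1\ge\rho-\rho_1-\frac\eps{1+\eta}.
\]
So it suffices that $\|(P_1)_B\|\ge\rho_1-\eta\eps/(1+\eta)$. We may assume $d_1=d<\infty$, and then this is possible with $|B|\le C\eps^{-d/2}$. We have proved that
\begin{equation}\label{eq:subsolution}
Pf\ge(\rho-\eps)f.
\end{equation}

Next we estimate $r$. For each fixed $\delta''>0$, only $O(1)$ of the $\tau_l$ are farther than $\delta''$ from $t_*$. For the others, $\int_{\tau_l}^{\tau_{l+1}}dt/\Delta(t)=1+o_{\delta''}(1)$. Using \eqref{eq:bottleneck} and letting $\delta''\downarrow0$, we obtain
\begin{equation}\label{eq:depth}
r\sim(1+\eta)\beta J\ell_\eps.
\end{equation}
In particular, $r\ge\eps^{-c}$ and $\log|B|=o(r)$.

It remains to truncate $f$. Let $\Theta(s)$ be the Perron eigenvalue of the matrix with entries $\one_{i\ne j}W_j(t_*,s)$. At $s=2$ it equals $1$, with right eigenvector $(a_i)$ and left eigenvector $(1-a_i)$. Since $\partial_sW_j(t_*,2)=-h_j/2$, first-order perturbation theory gives
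\[
\Theta'(2)=-\frac H{2\beta}.
\]
Fix $s\le2$ close to $2$. The numbers $W_j(t_{l,j},s)$ are bounded uniformly in $\eps$. In the non-degenerate case this holds because $t_{l,j}-t_0$ is bounded away from $0$, and in the critical case it follows from Lemma~\ref{lem:regimes}. All but $O(1)$ of these numbers lie within any given distance of $W_j(t_*,s)$. Summing \eqref{eq:test} one letter at a time therefore gives
\[
\sum_xf(x)^s\le\Theta(s)^re^{o(r)}.
\]
Put $u=(1+\eta)Hr/\beta$ and $A=\{f^2\ge e^{-u}\}$. The case $s=2$ gives $|A|\le e^{u+o(r)}$. For a fixed $s<2$ close enough to $2$,
\[
\|f\one_{A^c}\|^2\le e^{-(2-s)u/2}\,\Theta(s)^re^{o(r)}\le e^{-cr}=o(\eps^2).
\]
Since $\|f\|\ge1$, \eqref{eq:subsolution} yields $\|P_A\|\ge\rho-(1+o(1))\eps$. By \eqref{eq:depth}, $\log|A|\le((1+\eta)^2+o(1))HJ\ell_\eps$, which is less than $U\ell_\eps$ if $\eta$ is small.
\end{proof}

For $y=y_1\cdots y_l\in\cT$, put $\Phi(y)=\prod_jF_{i_j}(y_j)$, with $\Phi(o)=1$.

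\begin{proposition}\label{prop:convtrap}
In the convergent case with amenable factors, for $i\in\cD$ and small $\eps$,
\[
V(C\eps)\le C\eps^{-q/(2-q)}V_i(\eps).
\]
\end{proposition}

\begin{proof}
Assume $i=1$. By \eqref{eq:flow}, $\pi_y\Phi(y)^q$ is a flow on the tree $\cT\setminus\{o\}$, of total mass at most $1$. Each ray meets $\{e^{-j-1}<\Phi\le e^{-j}\}$ at most $1+1/\log(1/\kappa)$ times. So this set has at most $Ce^{qj}$ points. Summing over $j$ gives, for $0<\delta<1$,
\begin{equation}\label{eq:branch}
|\{\Phi>\delta\}|\le C\delta^{-q},\qquad\sum_{\Phi(y)\le\delta}\Phi(y)^2\le C\delta^{2-q}.
\end{equation}
In \eqref{eq:test}, take $B$ attaining $V_1(\eps)$, $r=\infty$ and all $t_{l,j}=t_0$. Then $f(xy)=\psi(x)\Phi(y)$. We have $Pf\ge(\rho-\eps)f$ everywhere, and $Pf=\rho f$ off $\Gamma_1$.

Let $\delta^{2-q}=\eps$, let $A=\{xy:x\in B,\ \Phi(y)>\delta\}$, and let $f'=f\one_{A^c}$. Then $|A|\le C\delta^{-q}|B|$, and
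\[
\langle P(f-f'),f-f'\rangle\ge\langle Pf,f\rangle-2\rho\|f'\|^2\ge(\rho-C\eps)\|f\|^2.\qedhere
\]
\end{proof}

\section{Small-set spectral estimates}

We now show that these traps are optimal.

\begin{proposition}\label{prop:logFK}
In the logarithmic cases, for every $0<U<HJ$,
\[
\Lambda(e^{U\ell_\eps})\ge(1-o(1))\,\eps\qquad(\eps\downarrow0).
\]
\end{proposition}

\begin{proof}
Fix $U'\in(U,HJ)$. By the definition of $J$, the equation
\begin{equation}\label{eq:ode}
HY'=1+|Y|^\vartheta
\end{equation}
has a solution $Y:[0,U']\to\mathbb I$. Extend it to a nondecreasing, eventually constant $C^1$ function on $[0,\infty)$. Let $f\ge0$ satisfy $\|f\|=1$ and $|\supp f|\le e^{U\ell_\eps}$. Apply Lemma~\ref{lem:decomposition} with
\[
u_x=\frac{\log f(x)^{-2}}{\ell_\eps}\in[0,\infty],\qquad\tau(x)=t_*+y_\eps Y(u_x).
\]
We claim that the bracket $[Z]$ belonging to a coset $Z$ of $\Gamma_i$ satisfies
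\begin{equation}\label{eq:local}
[Z]\ge\eps\sum_{x\in Z}\bigl(a_i^2h_iY'(u_x)-o(1)\bigr)f(x)^2,
\end{equation}
uniformly in $f$ and $Z$. Granting this, we sum over $Z$ and use $K(\tau(x))-\rho=\eps(|Y(u_x)|^\vartheta+o(1))$. This gives
\[
\cE(f)\ge\eps\sum_x\bigl(HY'(u_x)-|Y(u_x)|^\vartheta\bigr)f(x)^2-o(\eps).
\]
The expression in parentheses is bounded, and it equals $1$ when $u_x\le U'$, by \eqref{eq:ode}. The remaining points carry $f^2$-mass at most $e^{(U-U')\ell_\eps}=o(1)$. The proposition follows.

To prove \eqref{eq:local}, identify $Z$ with $\Gamma_i$ and its root with $o$. Write
\[
\phi=f_Z,\qquad F=F_i^{\tau(o)},\qquad v=\phi-\phi(o)F,\qquad M_x=z_i(\tau(x))-\rho_i.
\]
We may assume $\phi\ne0$. Put $M=1$ if $t_*>t_i$, and $M=y_\eps$ otherwise. Since $Y$ takes values in a compact subset of $\mathbb I$, we have $M_x\asymp M$ uniformly. Also $\eps=o(M)$. By \eqref{eq:Q},
\[
[Z]\ge\sum_{x\ne o}N_x,\qquad N_x=M_ov(x)^2+(M_x-M_o)\phi(x)^2.
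\]

We first check that
\begin{equation}\label{eq:coercive}
N_x\ge cMv(x)^2.
\end{equation}
If $\phi(x)\le\phi(o)$, then $M_x\ge M_o$, and this is clear. Otherwise $c\phi(x)\le v(x)\le\phi(x)$, by \eqref{eq:kappa}. Fix a large constant $R$. If $\phi(x)\ge R\phi(o)$, then
\[
N_x\ge(M_x-2M_o/R)\phi(x)^2\ge cM\phi(x)^2.
\]
If $\phi(o)<\phi(x)<R\phi(o)$, then $|M_x-M_o|\le Cy_\eps|u_x-u_o|\le C\eps\log R=o(M)$. So \eqref{eq:coercive} holds in all cases.

If $\|v\|^2\ge C(\eps/M)\|\phi\|^2$ with $C$ large, then \eqref{eq:coercive} gives \eqref{eq:local}. Otherwise $\|v\|=o(\|\phi\|)$. Since $F\to F_i$ in $\ell^2$, it follows that $\phi(o)>0$ and
\begin{equation}\label{eq:close}
\|\phi/\phi(o)-F_i\|=o(1).
\end{equation}
The function $Y'$ is bounded and uniformly continuous. Hence, for each fixed $x\ne o$,
\[
M_x-M_o=\eps\bigl(a_iY'(u_o)\log F_i(x)^{-2}+o(1)\bigr).
\]
All $N_x$ are nonnegative and $h_i$ is finite. Keeping a large finite set of terms, we obtain
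\[
[Z]\ge\eps\phi(o)^2\bigl(a_ih_iY'(u_o)-o(1)\bigr).
\]
On the other hand, \eqref{eq:close} and $\|F_i\|^2=1/a_i$ give
\[
\sum_xY'(u_x)\phi(x)^2=\phi(o)^2\bigl(Y'(u_o)/a_i+o(1)\bigr).
\]
The last two displays prove \eqref{eq:local}.
\end{proof}

\begin{proposition}\label{prop:convFK}
In the convergent case with amenable factors, for small $\eps$,
\[
V(\eps)\ge c\,\eps^{-q/(2-q)}\min_{i\in\cD}V_i(C\eps).
\]
\end{proposition}

\begin{proof}
Write $V=V(\eps)$. After scaling, there is $f\ge0$ with
\[
|\supp f|\le V,\qquad\cE(f)=V,\qquad\|f\|^2\ge V/\eps.
\]
Put $v=f-Sf$. On the non-root points of each coset, this is the function $v$ of \eqref{eq:Q}. Since $f=\sum_jS^jv\le\sum_jS^jv_+$, \eqref{eq:shift} gives
\begin{equation}\label{eq:v2}
\|v_+\|^2\ge cV/\eps.
\end{equation}
The main step is to prove that
\begin{equation}\label{eq:vq}
\sum_xv_+(x)^q\le CV.
\end{equation}

Let $s\in(q_0,2)$, and let $\zeta>0$ be small. By convexity of $a\mapsto a^s$,
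\[
\bigl((Sf)^s-f^s\bigr)_+\le\min\bigl\{(Sf)^s,\ s(Sf)^{s-1}|v|\bigr\}\le2(Sf)^{s-\zeta}|v|^\zeta.
\]
Sum this over the non-root points of a coset $Z$. By \eqref{eq:Q} and Young's inequality, the result is at most
\[
CW_i(t_0,s-\zeta)f(r_Z)^{s-\zeta}Q_Z(f)^{\zeta/2}\le CQ_Z(f)+Cf(r_Z)^{s'},
\qquad s'=\frac{2(s-\zeta)}{2-\zeta}.
\]
Since $s<2$ and $\zeta$ is small, we have $q_0<s'<s$. By \eqref{eq:energy},
\begin{equation}\label{eq:loss}
\sum_x\bigl((Sf)^s-f^s\bigr)_+\le CV+C\sum_xf^{s'}.
\end{equation}

If $s<q$, the left side of \eqref{eq:loss} is at least $c\sum f^s$, by \eqref{eq:shift}. For every $\delta>0$, we also have $f^{s'}\le\delta f^s+C_\delta\one_{f>0}$. Hence $\sum f^s\le C_sV$ for all $s\in(q_0,q)$. Now take $s=q$ in \eqref{eq:loss}. As $S$ is an isometry of $\ell^q(\pi)$,
\[
\sum_x\pi_x\bigl(f^q-(Sf)^q\bigr)_+=\sum_x\pi_x\bigl((Sf)^q-f^q\bigr)_+\le CV.
\]
This proves \eqref{eq:vq}, because $v_+^q\le(f^q-(Sf)^q)_+$.

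Choose $\sigma$ with $\sigma^{2-q}=c'/\eps$, where $c'$ is a small constant. Let $w=(v-\sigma)_+$ off $o$, and $w(o)=0$. We have $\sum\min(v_+,\sigma)^2\le C\sigma^{2-q}V$ by \eqref{eq:vq}, and $v(o)^2\le V/t_0$ by \eqref{eq:energy}. So \eqref{eq:v2} and \eqref{eq:vq} give
\[
\|w\|^2\ge cV/\eps,\qquad|\supp w|\le CV\sigma^{-q}.
\]
Let $w_Z^\circ$ be $w_Z$ with its value at the root replaced by $0$. By amenability, $z_i(t_0)\ge\mu_i(\Gamma_i)$. Thus the quadratic form of $z_i(t_0)-P_i$ is a Dirichlet form, and truncation decreases it. Therefore
\[
\sum_Z\langle(z_i(t_0)-P_i)w_Z^\circ,w_Z^\circ\rangle\le\sum_ZQ_Z(f)\le V\le C\eps\sum_Z\|w_Z^\circ\|^2.
\]
Some nonzero $w_Z^\circ$ has Rayleigh quotient at most $C\eps$. For small $\eps$, this forces $z_i(t_0)=\rho_i$, that is, $i\in\cD$. Hence $V_i(C\eps)\le CV\sigma^{-q}$, as required.
\end{proof}

\section{The upper bound}

Let $(\Gamma,\mu)$ be arbitrary, and put $N=2n$. By \eqref{eq:range}, for every $v\ge1$,
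\begin{equation}\label{eq:split}
p_N(e,e)\le2^{-v}\rho^N+\Prob(X_N=o,\ |R_N|\le v).
\end{equation}
A union bound over the range gives the right order of magnitude. For the sharp constant, we cover most of the path by a larger set that is cheaper to describe.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\mathcal I=\inf_v\{v+n\Lambda(v)\}$. Then $\mathcal I\to\infty$ and $\mathcal I=o(n)$, so Lemma~\ref{lem:trap} gives $I_n\le C\mathcal I$. The last term of \eqref{eq:split} is at most $b^{2v}\rho^Ne^{-N\Lambda(v)}$. If $v=c\mathcal I$ with $c\le1/2$, then $N\Lambda(v)\ge\mathcal I$. Taking $c$ small proves the first assertion.

Now suppose that $\Lambda(e^u)$ is regularly varying with index $-\sigma<0$. Put
\[
\lambda=\Lambda(N)/\rho=(\log N)^{-\sigma+o(1)}.
\]
Note that $\Lambda(N^{1+o(1)})\sim\Lambda(N)$. Lemma~\ref{lem:trap}, with volume $N\lambda/\log N$, gives $I_n\le(1+o(1))N\lambda$. For the reverse inequality, set
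\begin{gather*}
v=\lceil2N\lambda\rceil,\qquad L=\lfloor(\log N)^{\min(\sigma,1)/2}\rfloor,\qquad T=L\lceil(\log N)^{\sigma+2}\rceil,\\
M=\lceil T\log N\rceil,\qquad j_0=\lceil vL^{-1/3}\rceil.
\end{gather*}
Then $2^{-v}\le e^{-N\lambda}$ and $j_0L=o(N)$. Cut time into \emph{blocks} of length $L$, leaving a remainder shorter than $L$. The number of sets of at most $j_0$ blocks is $\exp(O(j_0\log\log N))=e^{o(v)}$.

Consider a closed path with range $R$, where $|R|\le v$. Call $x\in R$ \emph{sparse} if $|R\cap B(x,2L)|\le M$, and \emph{dense} otherwise. A block is sparse or dense according to its starting point.

\emph{Paths with at least $j_0$ sparse blocks.} Fix $R$. A sparse block has kernel $\one_{\{x\text{ sparse}\}}P_R^L(x,y)$. If this entry is nonzero, then $R\cap B(x,L)$ and $R\cap B(y,L)$ both have at most $M$ points. By Cauchy--Schwarz, all row and column sums are therefore at most
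\[
\sqrt M\,(\rho-\Lambda(M))^L\le\rho^Le^{-\sqrt L}.
\]
The inequality holds for large $N$ because $\log M\asymp\log\log N$ and $\Lambda(M)=(\log\log N)^{-\sigma+o(1)}$. By Schur's test, the same bound holds for the operator norm. Summing over $R$ and over the choice of $j_0$ sparse blocks, these paths have total probability at most
\[
b^{2v}e^{o(v)}\rho^Ne^{-j_0\sqrt L}\le\rho^Ne^{-N\lambda}.
\]

\emph{Paths with fewer than $j_0$ sparse blocks.} Choose a maximal set of dense points at mutual distances greater than $4L$. It has at most $v/M$ points, and its $5L$-neighborhood contains every dense block. Split it into components connected by steps of length at most $2T$. Translate each component so that it contains $o$. Let $A_0$ be the union of these translates, or $\{o\}$ if there are none. Let $A$ be the $5L$-neighborhood of $A_0$. There are at most $b^{4Tv/M}=e^{o(v)}$ possibilities for $A$, and
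\[
|A|\le v':=b^{5L}v=N^{1+o(1)}.
\]

Fix $A$ and the set of sparse blocks. Cut time into intervals of length $T$, the last possibly shorter. Within one interval, all dense blocks lie near the same component, and hence in a single translate $xA$.

Consider an interval with $j\ge1$ dense blocks, and let $T'$ be the time from the start of the first to the end of the last. The kernel of this part of the path is at most $\sum_{x\in\Gamma}\mathcal K_x$. Here $\mathcal K_x$ is the product of $P_{xA}^L$ for each dense block and $P^L$ for each sparse block. Thus
\[
\mathcal K_x=\one_{xA}\mathcal K_x\one_{xA},\qquad\|\mathcal K_x\|\le\rho^{T'}e^{-jL\Lambda(v')/\rho}.
\]
Each point belongs to $xA$ for exactly $|A|$ values of $x$. By Cauchy--Schwarz,
\[
\Bigl\|\sum_x\mathcal K_x\Bigr\|\le|A|\sup_x\|\mathcal K_x\|.
\]
We bound every other step by $P$ and multiply the norms. The dense blocks have total length $N-o(N)$. So these paths have total probability at most
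\[
e^{o(v)}(v')^{N/T+1}\rho^N\exp\bigl[-(1-o(1))N\Lambda(v')/\rho\bigr]=\rho^Ne^{-(1-o(1))N\lambda}.
\]
By \eqref{eq:split}, $I_n\ge(1-o(1))N\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Part (iii) follows from Propositions~\ref{prop:convtrap} and~\ref{prop:convFK} and the first half of Theorem~\ref{thm:transfer}. When $d<\infty$, these propositions give $V(\eps)\asymp\eps^{-D/2}$.

In the logarithmic cases, Propositions~\ref{prop:logtrap} and~\ref{prop:logFK} and regular variation show that $\Lambda(v)\sim\eps$, where $\eps$ solves
\[
HJ\ell_\eps=\log v.
\]
In case (i), $J=\pi$ and $\ell_\eps\sim(2/(K''(t_*)\eps))^{1/2}$. Hence
\[
\Lambda(v)\sim\frac{2\pi^2H^2}{K''(t_*)\log^2v}.
\]
In case (ii), $J=4\pi/(3\sqrt3)$ if $d=5$, and $J=\pi/2$ otherwise. By Lemma~\ref{lem:regimes}, $\Lambda(v)$ is asymptotic to
\[
\frac1{k_0^2}\Bigl(\frac{4\pi H}{3\sqrt3\,\log v}\Bigr)^3,\qquad
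\frac{\pi^2H^2}{4k_0\log^2v\,\log\log v},\qquad
\frac{\pi^2H^2}{4k_0\log^2v},
\]
for $d=5$, $d=6$ and $d\ge7$, respectively. In each case, Theorem~\ref{thm:transfer} gives $I_n\sim2n\Lambda(n)/\rho$.
\end{proof}

The $m$-regular tree is a Cayley graph of the free product of $m$ copies of $\Z_2$. For simple random walk on it,
\[
W_i(t_*)=\frac1{m-1},\qquad H=\frac{m-1}m\log(m-1),\qquad\rho K''(t_*)=\frac{4(m-1)^2}{m^2}.
\]
The constant in (i) is then $\pi^2\log^2(m-1)$, in agreement with \cite{AP}.

\section{The constant above the critical weight}\label{sec:constant}

Throughout this section, $\Gamma_1=\Z^d$, $\Gamma_2=\Z$, and $\mu$ is as in Theorem~\ref{thm:main}. Then $t_2=0$, $t_0=t_1=\alpha/\G(0)$, and
\[
F_1^{t_0}(x)=\frac{\G(x)}{\G(0)},\qquad F_2^{t_0}(j)=\theta^{|j|},\qquad\text{where}\quad\frac{1-\alpha}2(\theta^{-1}-\theta)=t_0.
\]
With two factors, $K'(t_0+)$ has the sign of $1-W_1(t_0)W_2(t_0)$, and \eqref{eq:q} reads
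\begin{equation}\label{eq:q2}
W_1(t_0,q)W_2(t_0,q)=1,\qquad\text{where}\quad W_2(t_0,q)=\frac{2\theta^q}{1-\theta^q}.
\end{equation}
So the walk is non-degenerate, critical or convergent according as $\alpha<\alpha_c$, $\alpha=\alpha_c$ or $\alpha>\alpha_c$. In the last case, \eqref{eq:q2} says that $\alpha=\alpha(q)$.

Assume from now on that $\alpha>\alpha_c$. Put
\[
\cL=\alpha-P_1,\qquad\chi=\sum_{y\in\cT}\Phi(y)^2,\qquad\cE_\cT(g)=\sum_{Z\subset\cT}Q_Z(g).
\]
For the percolation configuration $\omega$ and $x\in\Gamma$, define the cost of the branch at $x$ by
\[
\xi(x)=\inf\bigl\{\cE_\cT(g):g\in\ell^2(\cT),\ g(o)=1,\ g(y)=0\text{ if }xy\notin\omega\bigr\}.
\]
Thus $\xi(x)=\infty$ if $x$ is closed, and $\xi(x)\le\Sigma_2(t_0)<1$ otherwise. Along each coset of $\Gamma_1$, these variables are independent and identically distributed.

We will use the following comparison principle. If $A$ is finite, $Pg=\rho g$ and $Ph=\rho h$ on $A$, and $|g|\le h$ off $A$, then $|g|\le h$ on $A$. This holds because $(\rho-P_A)^{-1}$ has nonnegative entries.

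\begin{lemma}\label{lem:renewal}
The limit $c_\xi=\lim_{s\to\infty}-s^{-q/2}\log\E e^{-s\xi(o)}$ exists in $[0,\infty)$.
\end{lemma}

\begin{proof}
Put $\Psi(u)=-\log\E\exp(-e^{2u}\xi(o))$. Fix $q'\in(q_0,q)$, and let $u\ge0$. On words of $\cT$ of length at most $2$, let $g=\Phi\one_{\{\Phi\ge e^{-u}\}}$. Let $\mathcal Y$ be the set of words of length $2$ where $g\ne0$. Since $Q_Z(\Phi)=0$ for $Z\subset\cT$, the cosets with roots of length at most $1$ contribute to $\cE_\cT(g)$ at most
\[
C\sum_{\substack{y\text{ of length}\le2\\ \Phi(y)<e^{-u}}}\Phi(y)^2\le Ce^{-(2-q')u}.
\]
At most $Ce^{q'u}$ words of length at most $1$ have $g\ne0$. If they are all open, then optimizing over the extension of $g$ to each $y\cT$ gives
\[
\xi(o)\le Ce^{-(2-q')u}+\sum_{y\in\mathcal Y}\Phi(y)^2\xi(y).
\]
By independence,
\[
\Psi(u)\le Ce^{q'u}+\sum_{y\in\mathcal Y}\Psi(u+\log\Phi(y)).
\]

Let $\mathsf m$ be the measure that puts mass $\Phi(y)^q$ at $-\log\Phi(y)$ for each $y\in\cT$ of length $2$. By \eqref{eq:q2}, it is a probability measure on $(0,\infty)$. It has finite mean because $q>q_0$. It is nonarithmetic because $\G(x)\sim c\|x\|^{2-d}$.

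Put $\psi(u)=e^{-qu}\Psi(u)\one_{u\ge0}$ and $\zeta=\psi-\mathsf m*\psi$. We have shown that $\zeta(u)\le Ce^{-(q-q')u}$. Also, for every $R>0$,
\[
\int_0^R\zeta=\int_0^R\psi(u)\,\mathsf m\bigl((R-u,\infty)\bigr)\,du\ge0.
\]
Hence $\zeta\in L^1$, and $\zeta*\one_{[0,h]}$ is directly Riemann integrable for each $h>0$. By the key renewal theorem \cite[Section XI.1]{Fe},
\[
\frac1h\int_{u-h}^u\psi\longrightarrow\frac{\int\zeta}{\int x\,d\mathsf m(x)}\qquad(u\to\infty).
\]
Since $\Psi$ is nondecreasing and $h$ is arbitrary, $\psi(u)$ has the same limit.
\end{proof}

Define
\[
\mathcal X=\inf\Bigl\{\frac\alpha{2d}\int|\nabla\varphi|^2+c_\xi\int\varphi^q:\ 0\le\varphi\in C_c^\infty(\R^d),\ \int\varphi^2=1\Bigr\}.
\]

\begin{proposition}\label{prop:sharplower}
As $n\to\infty$, we have $I_n\le(\mathcal X+o(1))\,(2n/(\rho\chi))^\gamma$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$ and an admissible $\varphi$. Put $s=2n/((1-3\eta)\rho\chi)$ and $R=s^{1/(D+2)}$. Let $\phi$ be the unit vector on $\Z^d$ proportional to $\varphi(\cdot/R)$, and let
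\[
\Xi=\langle\cL\phi,\phi\rangle+\sum_{x\in\supp\phi}\xi(x)\phi(x)^2.
\]
We have $sR^{-2}=R^d(sR^{-d})^{q/2}=s^\gamma$ and $R^d=o(s^\gamma)$. So independence and Lemma~\ref{lem:renewal} give
\begin{equation}\label{eq:Xi}
-\log\E e^{-s\Xi}=s^\gamma\Bigl(\frac\alpha{2d}\int|\nabla\varphi|^2+c_\xi\int\varphi^q+o(1)\Bigr).
\end{equation}

The infimum defining $\xi(x)$ is approached by minimizers on finite sets. These satisfy $|g|\le\Phi$, by the comparison principle. By \eqref{eq:branch}, there is a deterministic set $\cT_n\subset\cT$, of size $n^{O(1)}$, outside which $\Phi$ has norm at most $1/n$. For open $x$, we can therefore choose an admissible $g_x$, supported in $\cT_n$, with $\cE_\cT(g_x)\le\xi(x)+C/n$. By \eqref{eq:Q}, $|g_x(y)-\Phi(y)|^2\le C_y\cE_\cT(g_x)$ for each $y$. Hence
\[
\|g_x\|^2\ge(1-\eta)\chi-C_\eta\cE_\cT(g_x).
\]

Let $A=(\supp\phi)\cT_n$, and suppose that $\Xi\le\delta$, where $\delta=\delta(\eta)$ is small. The function $f(xy)=\phi(x)g_x(y)$ is supported in $A\cap\omega$. By \eqref{eq:energy}, $\cE(f)\le\Xi+C/n$. For large $n$, we also have $\|f\|^2\ge(1-2\eta)\chi$. It follows that $\|P_{A\cap\omega}\|^{2n}\ge c\rho^{2n}e^{-s\Xi}$. By \eqref{eq:range},
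\[
|A|\,p_{2n}(e,e)\ge\E\tr P_{A\cap\omega}^{2n}\ge c\rho^{2n}\bigl(\E e^{-s\Xi}-e^{-s\delta}\bigr).
\]
Since $|A|=n^{O(1)}$, the result follows from \eqref{eq:Xi} on letting $\eta\downarrow0$ and optimizing over $\varphi$.
\end{proof}

Theorem~\ref{thm:free}(iii) now implies that $\mathcal X>0$, and hence that $c_\xi>0$.

We use the following case of \cite[Theorem 1.2]{BK}. Let $\hat\xi\ge0$ be an i.i.d.\ field on $\Z^d$ with $-\log\E e^{-s\hat\xi(0)}\sim c_\xi s^{q/2}$, where $c_\xi>0$ and $0<q<2$. Then
\begin{equation}\label{eq:BK}
\mathcal U(s):=\E\bigl[(e^{-s(\cL+\hat\xi)}\one)(0)\bigr]=\exp\bigl[-(\mathcal X+o(1))s^\gamma\bigr].
\end{equation}
By Lemma~\ref{lem:renewal}, this applies to $\hat\xi=\min(\xi,1)$.

Let $\nu$ be the expectation of the spectral measure of $P_\omega$ at $o$.

\begin{proposition}\label{prop:edge}
For each $\eta>0$, there is $\eps_0>0$ such that, for $0<\eps\le\eps_0$ and $s>0$,
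\[
\nu\{z:|z|\ge\rho-\eps\}\le C\eps^{-2d}e^{(1+\eta)\chi\eps s}\,\mathcal U(s).
\]
\end{proposition}

\begin{proof}
Put $\lambda=(1+\eta)\chi\eps$. A \emph{box} is a left translate in $\Gamma$ of $\{1,\dots,\lceil1/\lambda\rceil\}^d\subset\Gamma_1$. Call it \emph{bad} if the lowest Dirichlet eigenvalue of $\cL+\hat\xi$ on it is at most $\lambda$. Let $\cW$ be the union of the bad boxes. Markov's inequality for the trace of the semigroup on a box gives
\[
\Prob(o\in\cW)\le C\lambda^{-2d}e^{s\lambda}\,\mathcal U(s).
\]
We will show that, for small $\eps$,
\begin{equation}\label{eq:deleted}
\|P_{\omega\setminus\cW}\|<\rho-\eps.
\end{equation}
The proposition then follows by the argument of \cite{AP}. Indeed, by \eqref{eq:deleted}, the range of $\one_{[\rho-\eps,\infty)}(\pm P_\omega)$ meets $\ell^2(\cW^c)$ only in $0$. In the finite von Neumann algebra of $\Gamma$-equivariant random operators, each of these two projections therefore has trace at most that of $\one_\cW$, which is $\Prob(o\in\cW)$.

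Let $f$ be supported in a finite set $A\subset\omega\setminus\cW$. Among functions supported in $A$ that agree with $f$ on words of length at most $l$, let $f_l$ minimize $\cE$. Put $f_{-1}=0$. The differences $f_l-f_{l-1}$ are $\cE$-orthogonal and sum to $f$. The $l$th difference vanishes on words shorter than $l$. It solves $Pg=\rho g$ at points of $A$ longer than $l$.

Define $w=|f_l-f_{l-1}|$ on words of length $l$, and put $h=\sum_jS^jw$. Applying the comparison principle to each difference gives $|f|\le h$. Applying \eqref{eq:energy} to each difference gives
\begin{equation}\label{eq:orthogonal}
\cE(f)\ge t_0w(o)^2+\sum_Z\langle(z_i(t_0)-P_i)w_Z^\circ,w_Z^\circ\rangle+\sum_{x\in A\text{ of type }1}\xi(x)w(x)^2.
\end{equation}
As before, $w_Z^\circ$ is $w_Z$ with the root value removed.

On a coset of $\Gamma_1$, localize $w_Z^\circ$ by multiplying it by all translates of a normalized tent function on a box. The total energy increases by at most $C\lambda^2\|w_Z^\circ\|^2$, and $w$ vanishes on bad boxes. On a coset of $\Gamma_2$, we have the fixed gap $z_2(t_0)-\rho_2>0$. So, for small $\eps$,
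\begin{equation}\label{eq:gap}
\cE(f)\ge(\lambda-C\lambda^2)\|w\|^2.
\end{equation}

It remains to compare $\|h\|$ with $\|w\|$. Put $\chi_x=\sum_{j\ge0}\|S^j\delta_x\|^2$. These numbers are bounded, and $\chi_x=\chi$ for $x$ of type $1$. They satisfy $\sum\chi_x(Sh)^2=\sum(\chi_x-1)h^2$. Since $h=w+Sh$, we get
\[
\|h\|^2=\sum_x\chi_xw(x)^2+2\sum_x\chi_xw(x)Sh(x).
\]
By \eqref{eq:orthogonal}, the first sum is at most $\chi\|w\|^2+C\cE(f)$. The second is at most
\[
C\|h\|\Bigl(\sum_Z\langle F_i,w_Z^\circ\rangle^2\Bigr)^{1/2}.
\]
Split $F_i$ into a finitely supported part and a part of norm at most $\delta$. By \eqref{eq:Q} and \eqref{eq:orthogonal}, the last factor is at most $\delta\|w\|+C_\delta\cE(f)^{1/2}$. Since $\|h\|\le C\|w\|$, we conclude that
\[
\|f\|^2\le\|h\|^2\le(\chi+C\delta)\|w\|^2+C_\delta\cE(f).
\]
Take $\delta$ small, and then $\eps$ small. By \eqref{eq:gap}, $\|f\|^2\le(1+\eta/2)\chi\,\cE(f)/\lambda$. This proves \eqref{eq:deleted}.
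\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) follow from Theorem~\ref{thm:free} and the identification of the regimes at the start of this section. For (iii), fix $\eta>0$ and put $s=2n/((1+\eta)\rho\chi)$. By \eqref{eq:range}, $p_{2n}(e,e)=\int z^{2n}\,d\nu(z)$. Split this integral at the points $|z|=\rho-j/n$. Proposition~\ref{prop:edge} gives
\begin{align*}
\frac{p_{2n}(e,e)}{\rho^{2n}}
&\le Ce^{-cn}+\sum_{1\le j\le\eps_0n}e^{-2(j-1)/\rho}\,\nu\{|z|\ge\rho-j/n\}\\
&\le Ce^{-cn}+Cn^{2d}\,\mathcal U(s).
\end{align*}
Apply \eqref{eq:BK} and let $\eta\downarrow0$. Together with Proposition~\ref{prop:sharplower}, this yields
\[
I_n\sim\mathcal X\Bigl(\frac{2n}{\rho\chi}\Bigr)^\gamma.\qedhere
\]
\end{proof}

\end{document}
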